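\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\wb}{\overline{\omega}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cint}[1]{\frac{1}{2\pi i}\oint_{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Short Derivation of the Topological Expansion\\[4pt]
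of the Cauchy Two-Matrix Model}

\bigskip
{\bf Abstract}
\end{center}
Bertola and Prats Ferrer \cite{BP} expressed the non-mixed correlators and the
free energies of the formal Cauchy two-matrix model by residues on a cubic
curve. We give a short proof of this result. The recursion is obtained by
integrating one quadratic loop equation against one vector field along fixed
circles. The convergence and the analytic continuation of the higher
correlators are consequences of that formula. We also determine the integration
constants of the free energies.

\tableofcontents

\section{Introduction}

The perturbative expansion of a matrix integral counts fat graphs, and the power
of $N$ records their genus \cite{tH,BIPZ}. For the Hermitian one- and two-matrix
models, every term is given by a residue recursion on an algebraic curve
\cite{Ey04,CE,EO05}. The recursion was formulated for general curves in
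\cite{EO07}.

Bertola and Prats Ferrer \cite{BP} showed that it also solves the Cauchy model of
\cite{BGS}. Their result has three parts. The planar resolvents define a
three-sheeted curve, whose Bergman kernel is the planar two-point function. The
other correlators obey the recursion on this curve. The free energies are the
associated invariants. The proof uses a quadratic and a cubic loop equation and
the variations of the curve in all its moduli. It takes the structure of the cuts
from the convergent model, and the solution of the loop equations and its
variational properties from \cite{EO05,EO07}.

The simplest later route we know is that of Borot, Eynard and Orantin \cite{BEO},
which covers gases with several species; see also \cite{Bo}. There one first shows
that each correlator is analytic off the cuts and continues across them. One then
proves linear and quadratic equations at the branch points, and checks that each
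correlator is reproduced by a Cauchy kernel. The recursion follows from these
facts.

Here none of these facts about the higher correlators is needed beforehand. We
stay on fixed circles around the critical points of the potentials, where the
formal series make sense term by term. The recursion kernel is a holomorphic
vector field in the whole disc bounded by each circle, so it can be paired
directly with the loop equation. By Cauchy's formula on three spheres, this
pairing is already the recursion: see (\ref{eq:main}). The cubic loop equation is
never used. For the free energies we rescale the potentials until the model
becomes Gaussian. This replaces the variational theory of the recursion, and it
fixes a function of the filling fractions which homogeneity alone leaves open.

Several ingredients come from earlier work. The sheet structure is that of the
$A_2$ quiver model \cite{DV}, and the role of the Virasoro constraint for the
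difference of two sheets is explained in \cite{KO}. Choosing a change of variables
that inverts the linearized loop equation is a familiar device for convergent
integrals \cite{Jo}. Contour forms of the recursion appear in
\cite{CE,BEO,BBCKS}, and the annulus around a cut is studied in \cite{Ey26}.
Lemma \ref{lem:dilaton} and its use to integrate the free energy are from
\cite{CE,EO07}; we include the proof. The Bernoulli term found in Section
\ref{sec:Fh} is known for the Gaussian curve, see \cite{IKT}, and for nodal
degenerations of mirror curves \cite{FCCZ}. We do not use those results.

In Section \ref{sec:model} we define the formal model.\\
In Section \ref{sec:loop} we state the loop equation and obtain the curve and the
two-point function (Propositions \ref{prop:curve} and \ref{prop:B}).\\
In Section \ref{sec:rec} we prove the recursion (Theorem \ref{thm:rec}).\\
In Section \ref{sec:free} we compute the free energies (Theorems \ref{thm:Fh} and
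\ref{thm:F01}).\\
Appendix \ref{app:loop} derives the loop equation, Appendix \ref{app:curve} recalls
two standard definitions, and Appendix \ref{app:F01} treats genus zero and one.

\section{The formal Cauchy matrix model}\label{sec:model}

Put $\hbar=T/N$. The model is the integral over positive Hermitian matrices
\begin{equation}
\int \dd M_1\,\dd M_2\,
\frac{e^{-\hbar^{-1}\tr(V_1(M_1)+V_2(M_2))}}{\det(M_1+M_2)^N},
\qquad V_k(x)=-t^{(k)}_{-1}\ln x+\sum_{j=1}^{d_k}t^{(k)}_jx^j .
\end{equation}
Give colour $1$ to the eigenvalues of $M_1$ and colour $2$ to those of $-M_2$.
After angular integration \cite{HO,BGS}, two eigenvalues interact through
$(x-x')^2$ if their colours agree and through $(x-x')^{-1}$ otherwise. The formal
model is the expansion of this eigenvalue integral around a critical point.

Choose distinct nonzero points $c_1,\dots,c_\ell$, called \emph{wells}, each with a
colour. Set $v_a(x)=V_1(x)$ or $V_2(-x)$ according to the colour of $a$. We require
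\[
v_a'(c_a)=0,\qquad \kappa_a:=v_a''(c_a)\neq0 .
\]
Let $C_{ab}=2$ if $a$ and $b$ have the same colour, and $C_{ab}=-1$ otherwise.
Place $N_a\geq1$ eigenvalues in well $a$, write $a(i)$ for the well of $x_i$, and let
\begin{equation}\label{eq:Z}
Z=\frac1{\prod_aN_a!}\int\prod_i\frac{\dd x_i}{2\pi}\,e^{-v_{a(i)}(x_i)/\hbar}
\prod_{i<j}(x_i-x_j)^{C_{a(i)a(j)}} .
\end{equation}
This means that we substitute $x_i=c_a+\sqrt{\hbar/\kappa_a}\,\xi_i$ with $a=a(i)$,
expand in $\hbar$, and integrate term by term over real $\xi_i$. Integration by
parts and differentiation in parameters are valid for such integrals. Normalized
averages are written $\av{\cdot}$. The \emph{filling fractions} are
$\ep_a=\hbar N_a$. In the matrix model they add up to $T$ for each colour. We leave
them independent, and we allow a colour to have no well.

We recall the usual power counting \cite{tH,BIPZ,Ey06}. View (\ref{eq:Z}) as an
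integral over one Hermitian matrix for each well. The interaction between wells is
the exponential of a sum of double traces. In Wick's expansion an edge carries
$\hbar$, a single-trace vertex $\hbar^{-1}$, and an index loop $\ep_a/\hbar$. A
double-trace vertex is drawn as a tube and carries no power of $\hbar$. So a
connected graph of genus $h$ carries $\hbar^{2h-2}$ times a nonconstant monomial in
$\ep=(\ep_a)$. At fixed $N_a$, each order in $\hbar$ comes from finitely many graphs
and is polynomial in the $N_a$. Identities valid for all $N_a$ therefore hold
coefficient by coefficient in $\hbar$ and $\ep$.

The leading factor of (\ref{eq:Z}) is
\[
\prod_a(2\pi)^{-N_a/2}(\hbar/\kappa_a)^{N_a^2/2}\,G(N_a+1)\,e^{-N_av_a(c_a)/\hbar}
\prod_{a<b}(c_a-c_b)^{C_{ab}N_aN_b},
\]
where $G$ is the Barnes function. In terms of the Bernoulli numbers,
\begin{equation}\label{eq:barnes}
\ln G(n+1)\sim\frac{n^2}2\Big(\ln n-\frac32\Big)+\frac n2\ln2\pi-\frac{\ln n}{12}
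+\zeta'(-1)+\sum_{h\geq2}b_hn^{2-2h},\qquad b_h=\frac{B_{2h}}{2h(2h-2)} .
\end{equation}
Dropping the constant $\ell(\zeta'(-1)+\frac1{12}\ln\hbar)$ from $\ln Z$, we write
$-\ln Z=\sum_h\hbar^{2h-2}\F^{(h)}$. The leading factor contributes
\begin{equation}\label{eq:FG}
\begin{gathered}
\F_G^{(0)}=\sum_a\Big(\ep_av_a(c_a)+\frac34\ep_a^2
-\frac{\ep_a^2}2\ln\frac{\ep_a}{\kappa_a}\Big)
-\sum_{a<b}C_{ab}\ep_a\ep_b\ln(c_a-c_b),\\
\F_G^{(1)}=\frac1{12}\sum_a\ln\ep_a,\qquad
\F_G^{(h)}=-b_h\sum_a\ep_a^{2-2h}\quad(h\geq2).
\end{gathered}
\end{equation}
The rest of $\ln Z$ is $O(\hbar)$ at fixed $N_a$. Hence $\F^{(h)}-\F^{(h)}_G$ is a
power series in $\ep$ whose terms have degree $d>2-2h$.

\section{Loop equation and spectral curve}\label{sec:loop}

\subsection{Definitions}

Fix $r>0$ such that the discs $|x-c_a|\leq2r$ are disjoint, avoid $0$, and contain
no zero of $v_a'$ other than $c_a$. Take three copies $\chi_1,\chi_0,\chi_2$ of the
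$x$-sphere. The \emph{upper} and \emph{lower} sheets of a well are
$(\chi_1,\chi_0)$ for colour $1$ and $(\chi_0,\chi_2)$ for colour $2$. For each $a$,
remove the disc $|x-c_a|\leq r$ from these two sheets, and call what remains
$\Sigma^\circ$. It does not depend on $\ep$.

Let $\sigma_a(p)$ be $1$, $-1$ or $0$ according as $p$ lies on the upper, the lower
or the third sheet of $a$. Define the random functions
\begin{equation}
w_a(x)=\hbar\sum_{a(i)=a}\frac1{x-x_i},\qquad
W(p)=\sum_a\sigma_a(p)\,w_a(x(p)),\qquad Y=U'-W .
\end{equation}
Here $U'$ equals $\frac13(2V_1'(x)-V_2'(-x))$ on $\chi_1$ and
$\frac13(2V_2'(-x)-V_1'(x))$ on $\chi_2$, and its three values add up to zero. On
$\chi_k$, the functions $W$ and $Y$ are the $W_k$ and $Y_k$ of \cite{BP}. The
correlators are defined by the expansion of the cumulants,
\begin{equation}
\av{W(p_1)\cdots W(p_n)}_c\prod_j\dd x(p_j)
=\sum_{h\geq0}\hbar^{2h+2n-2}\,\wb_n^{(h)},\qquad
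\w_n^{(h)}=\wb_n^{(h)}+\delta_{n,2}\delta_{h,0}B^\circ .
\end{equation}
The shift $B^\circ$ is $\dd x\,\dd x'/(x-x')^2$ for two points on the same sheet, and
zero otherwise. Each $\wb_n^{(h)}$ is a power series in $\ep$ without constant term.
Its coefficients are rational on each sheet. We set
$y\,\dd x=U'\dd x-\w_1^{(0)}$.

Let $\gamma_a$ be a positively oriented circle around $c_a$, of radius between $r$
and $2r$. We take it small enough to leave outside any other marked points on the
two sheets of $a$. For $x\in\gamma_a$, let $p$ and $\bar p$ be the points over $x$
on the upper and lower sheet. Put $\Delta f=f(p)-f(\bar p)$ and
$\oint_\gamma=\sum_a\oint_{\gamma_a}$. Then
\begin{equation}\label{eq:DY}
\Delta Y=v_a'-\sum_bC_{ab}w_b\qquad\text{on }\gamma_a .
\end{equation}
We write $f\equiv g$ if $f-g$ extends holomorphically in $x$ to the inside of
$\gamma_a$. For series in $\ep$ this is meant term by term.

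Call a differential $\theta$ \emph{admissible} if it is holomorphic on
$\Sigma^\circ$, has zero period along both lifts of each $\gamma_a$, and satisfies
$\theta(p)+\theta(\bar p)\equiv0$. For $(h,n)\neq(0,1)$, the coefficients of
$\wb_n^{(h)}$ are admissible in each variable. Indeed, the residue $\ep_a$ of $w_a$
is not random, and $w_a$ cancels in $W(p)+W(\bar p)$. The same cancellation gives
$y(p)+y(\bar p)\equiv0$.

\subsection{The master loop equation}

For $I=\{1,\dots,n\}$ put
\begin{align}
\cL\theta&=\big(y(p)\theta(\bar p)+y(\bar p)\theta(p)\big)\dd x,\\
\cE^{(h)}(p,p_I)&=\w^{(h-1)}_{n+2}(p,\bar p,p_I)
+\sideset{}{'}\sum_{0\leq m\leq h,\ J\subseteq I}
\w^{(m)}_{|J|+1}(p,p_J)\,\w^{(h-m)}_{n-|J|+1}(\bar p,p_{I\setminus J}).
\end{align}
The prime excludes the terms containing $\w_1^{(0)}$, and $\w^{(-1)}=0$. One
integration by parts, done in Appendix \ref{app:loop}, gives on every $\gamma_a$
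\begin{equation}\label{eq:loop}
(\Delta y)^2\equiv0,\qquad
\cL\,\w^{(h)}_{n+1}(\cdot,p_I)\equiv\cE^{(h)}(p,p_I)\quad\text{for }(h,n)\neq(0,0).
\end{equation}
We also note that, if $\theta(p)+\theta(\bar p)\equiv0$, then
\begin{equation}\label{eq:polar}
\cL\theta=\tfrac12\big(y(p)+y(\bar p)\big)\big(\theta(p)+\theta(\bar p)\big)\dd x
-\tfrac12\Delta y\,\Delta\theta\,\dd x\equiv-\tfrac12\Delta y\,\Delta\theta\,\dd x .
\end{equation}

\subsection{The spectral curve}

\begin{proposition}\label{prop:curve}
The series $y$ converges for $\ep$ in a polydisc around $0$. If all $\ep_a\neq0$, it
extends meromorphically to a compact surface $\Sigma$, obtained by joining the two
sheets of each well along one cut near $c_a$. The branch points are simple, and
$\dd y\neq0$ there. Moreover
\[
y^3-R(x)\,y-D(x)=0
\]
for some Laurent polynomials $R$ and $D$.
\end{proposition}

\begin{proof}
Write the planar part of $\av{w_a}$ as $w_a^{(0)}=\ep_a/(x-c_a)+u_a$, where $u_a$
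contains only powers $(x-c_a)^{j}$ with $j\leq-2$. Laurent series
$\sum f_j(x-c_a)^j$ with norm $\sum|f_j|r^j$ form a Banach algebra. Let $[f]_a$ be
the part with $j<0$. By (\ref{eq:DY}), the equations $[(\Delta y)^2]_a=0$ are a
continuous quadratic system in $(\ep,u)$, solved by $(0,0)$. Its derivative in $u$ is
\[
(\Lambda\dot u)_a=-2\Big[\Delta y\sum_bC_{ab}\dot u_b\Big]_a .
\]
At the origin this is $-4[v_a'\dot u_a]_a$. Since $v_a'$ has just one simple zero in
the disc, it is invertible: divide by $-4v_a'$ and keep the powers $j\leq-2$. The
implicit function theorem gives a solution holomorphic in $\ep$, and also in the
coefficients of the potentials. The same invertibility determines a formal solution
without constant term, degree by degree. So the two solutions agree.

Now $(\Delta y)^2$ is holomorphic on $|x-c_a|\leq2r$ and close to $(v_a')^2$. It
therefore has exactly two zeros there, and
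\begin{equation}\label{eq:sqrt}
\Delta y=e_a(x)\sqrt{(x-\hat c_a)^2-4\rho_a^2},\qquad
\cint{\gamma_a}\Delta y\,\dd x=-2\ep_a .
\end{equation}
Here $e_a$ has no zero, and $e_a,\hat c_a,\rho_a^2$ are holomorphic in $\ep$. At
$\ep=0$ they equal $v_a'/(x-c_a)$, $c_a$ and $0$. The period shows that
$\rho_a\neq0$ when $\ep_a\neq0$. Join the two sheets crosswise along the segment
between the zeros. As $y(p)+y(\bar p)\equiv0$, the function $y$ extends to the
resulting surface, with poles only over $0$ and $\infty$. The symmetric functions of
its three values are thus Laurent polynomials, and their sum is zero.
\end{proof}

The two joined sheets over $|x-c_a|\leq2r$ form an annulus $R_a$. On it we use the
coordinate
\begin{equation}\label{eq:z}
x=\hat c_a+\rho_a(z+z^{-1}),\qquad \Delta y=e_a(x)\,\rho_a(z-z^{-1}),
\end{equation}
with $|z|>1$ on the upper sheet. The involution $p\mapsto\bar p$ is $z\mapsto1/z$,
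and the branch points $\alpha$ are $z=\pm1$. The lifts of the $\gamma_a$ span the
$\mathcal A$-cycles of \cite{BP}. We fix the polydisc once and for all, small enough
that $\Lambda$ is invertible and $\oint_{\gamma_a}\dd x/\Delta y\neq0$. This is
possible because the integral equals $2\pi i/\kappa_a$ at $\ep=0$.

\subsection{The two-point function}

\begin{proposition}\label{prop:B}
The series $\wb_2^{(0)}$ converges on the polydisc, and $\w_2^{(0)}$ is the Bergman
kernel $B$ of $\Sigma$.
\end{proposition}

\begin{proof}
Let $q\in\Sigma^\circ$. By (\ref{eq:loop}) and (\ref{eq:polar}),
\begin{equation}\label{eq:two}
\Delta y\;\Delta\w_2^{(0)}(\cdot,q)\equiv0 .
\end{equation}
If $\dot u_b$ is the planar covariance of $w_b$ and $W(q)$, this reads
$(\Lambda\dot u)_a=2\sigma_a(q)\,[\Delta y/(x-x(q))^2]_a$. Hence $\dot u$ is
holomorphic in $(\ep,q)$.

By (\ref{eq:two}), $\Delta\w_2^{(0)}$ is a holomorphic function of $x$ times
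$\dd x/\Delta y=\dd z/(ze_a)$. The sum over the two sheets is holomorphic in $x$ as
well. So $\w_2^{(0)}(\cdot,q)$ extends to $\Sigma$, its only pole is that of
$B^\circ$ at $q$, and its $\mathcal A$-periods vanish. These properties
characterize $B(\cdot,q)$.
\end{proof}

\section{Solution of the loop equation}\label{sec:rec}

\subsection{Inversion of $\cL$}

The differential $B(q,\cdot)$ has no period around $R_a$, so it has a primitive
$P(q,\cdot)$ there. Define
\begin{equation}
\cK(q,p)=-\frac{\Delta P}{\Delta y\,\dd x}
=-\frac{\int_{\bar p}^pB(q,\cdot)}{(y(p)-y(\bar p))\,\dd x(p)} .
\end{equation}

\begin{lemma}\label{lem:K}
For $q\in\Sigma^\circ$, the kernel $\cK$ is a holomorphic vector field in $x$ on the
whole inside of $\gamma_a$. It is holomorphic in $\ep$ on the whole polydisc. Every
admissible $\theta$ satisfies
\begin{equation}\label{eq:inv}
\theta(q)=\cint{\gamma}\cK(q,p)\,\cL\theta .
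\end{equation}
\end{lemma}

\begin{proof}
First let all $\ep_a\neq0$. Both $\Delta P$ and $\Delta y$ are odd under
$z\mapsto1/z$, and $\Delta y$ vanishes only at $z=\pm1$, to first order. Their ratio
is even and holomorphic, so it is a holomorphic function of $x$.

In particular, on $\gamma_a$ the function $\Delta P$ is the unique primitive of
$\Delta\w_2^{(0)}(\cdot,q)$ with $\oint_{\gamma_a}\Delta P\,\dd x/\Delta y=0$. This
description is holomorphic in $\ep$ on the whole polydisc.

On each sheet, outside the circles, $B(q,\cdot)$ has a single-valued primitive. Its
only singularity is $\dd x(q)/(x(q)-x)$ at $q$. Multiply it by $\theta$ and apply
the residue theorem on the three sheets. Constants of integration do not matter,
since $\theta$ has no periods. We get
\begin{equation}\label{eq:cauchy}
\theta(q)=\cint{\gamma}\big(P(q,p)\theta(p)+P(q,\bar p)\theta(\bar p)\big)
=\cint{\gamma}\tfrac12\Delta P\,\Delta\theta .
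\end{equation}
The second equality holds because $P(q,p)+P(q,\bar p)\equiv0$ and
$\theta(p)+\theta(\bar p)\equiv0$. By (\ref{eq:polar}), this is (\ref{eq:inv}). It
extends to all $\ep$ by continuity.
\end{proof}

\subsection{The recursion}

\begin{theorem}\label{thm:rec}
All correlators converge on the polydisc. If all $\ep_a\neq0$ and $2h+n\geq2$, then
$\w_{n+1}^{(h)}$ extends meromorphically to $\Sigma^{n+1}$, with poles only at the
branch points and no residues, and
\begin{equation}\label{eq:TR}
\w^{(h)}_{n+1}(q,p_I)=-\sum_\alpha\Res_{p\to\alpha}\,
\frac12\,\frac{\int_{\bar p}^pB(q,\cdot)}{(y(p)-y(\bar p))\,\dd x(p)}\;
\cE^{(h)}(p,p_I).
\end{equation}
\end{theorem}

\begin{proof}
Expand $\cK$ in powers of $\ep$. Apply (\ref{eq:inv}) to each coefficient of
$\w^{(h)}_{n+1}$, and then use (\ref{eq:loop}). Since $\cK$ is holomorphic inside
the circles, we obtain the identity of formal series
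\begin{equation}\label{eq:main}
\boxed{\ \w^{(h)}_{n+1}(q,p_I)=\cint{\gamma}\cK\;\cL\,\w^{(h)}_{n+1}(\cdot,p_I)
=\cint{\gamma}\cK(q,p)\,\cE^{(h)}(p,p_I).\ }
\end{equation}
Now argue by induction on $2h+n$. The right side contains only $B$ and earlier
correlators. So it converges on the polydisc, locally uniformly on
$(\Sigma^\circ)^{n+1}$.

Its integrand is meromorphic on $R_a$ and invariant under $p\mapsto\bar p$. It is
thus a differential in $x$, whose only poles inside $\gamma_a$ are the two points
$x(\alpha)$. A residue at $x(\alpha)$ is half the residue at $\alpha\in\Sigma$, which
gives (\ref{eq:TR}). Finally, (\ref{eq:TR}) shows that in each variable $q$ the
correlator is a finite combination of Taylor coefficients of $B(q,\cdot)$ at the
branch points. These have poles only there, and no residues.
\end{proof}

\begin{remark}
This is the recursion of \cite{BP}, with two points made explicit. The shift
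$B^\circ$ acts only between points of the same sheet, and the sum in $\cE^{(h)}$
includes $m=0$ and $m=h$. Small $\ep$ is no restriction on the formal model, whose
observables are by definition series in $\ep$. All our formulas persist under
analytic continuation in the moduli, as long as $\Sigma$ stays smooth and its branch
points stay simple, with $y$ regular and $\dd y\neq0$ at them. As in \cite{BP}, the
cuts avoid the hard edge; for cuts that reach it see \cite{PF}.
\end{remark}

\section{The free energy to all orders}\label{sec:free}

From now on all $\ep_a$ are nonzero.

\subsection{Variation of the potentials}

Let $\delta$ be a variation of the coefficients of the potentials at fixed $\ep$,
$\hbar$ and $x$. Put $\cJ\theta=\sum_a\cint{\gamma_a}\delta v_a\,\theta(p)$. The
logarithm of the integrand of (\ref{eq:Z}) varies by $-\hbar^{-2}\cJ(W\dd x)$. Hence
\begin{equation}\label{eq:var}
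\delta\F^{(h)}=\cJ\w_1^{(h)},\qquad
\delta\w_1^{(h)}(p)=-\cJ\,\wb_2^{(h)}(p,\cdot).
\end{equation}
Take $p\in R_a$ just inside $\gamma_a$. Then $\cJ B^\circ(p,\cdot)$ equals
$\delta v_a'\,\dd x$ on the upper sheet and $0$ on the lower one. Let $U'_-$ be the
value of $U'$ on the lower sheet. Since $\Delta U'=v_a'$, the case $h=0$ gives
\begin{equation}\label{eq:vary}
\delta y(p)\,\dd x=\cJ B(p,\cdot)+\delta U'_-(x)\,\dd x
\end{equation}
on both sheets. By continuation this also holds near the branch points.

The main example is $\delta=\lambda\partial_\lambda$ for the potentials
$\lambda V_k$, $\lambda\geq1$. This rescaling amounts to dividing $\hbar$ and $\ep$
by $\lambda$. It multiplies the terms of degree $d$ in $\F^{(h)}-\F_G^{(h)}$ by
$\lambda^{2-2h-d}$, and the exponent is a negative integer. So this series
converges, because $\cJ\w_1^{(h)}$ does, and
\begin{equation}\label{eq:Flimit}
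\F^{(h)}-\F_G^{(h)}\longrightarrow0\qquad(\lambda\to\infty).
\end{equation}
The curve has a corresponding limit. In such limits $v_a$ and $\kappa_a$ include the
factor $\lambda$.

\begin{lemma}\label{lem:limit}
As $\lambda\to\infty$ we have $\hat c_a-c_a=O(1/\lambda)$,
$\kappa_a\rho_a^2\to\ep_a$, and
\[
\Delta y\,\dd x\big|_{R_a}\to\ep_a(z-z^{-1})^2\frac{\dd z}z,\qquad
B\big|_{R_a\times R_b}-\delta_{ab}\frac{\dd z\,\dd z'}{(z-z')^2}\to0,
\]
locally uniformly in $\ep$ and in $z,z'\in\mathbb C^*$.
\end{lemma}

\begin{proof}
The curve is that of the original potentials at $\ep/\lambda$, with $y$ multiplied
by $\lambda$. So $\hat c_a-c_a$ and $\rho_a^2$ are $O(1/\lambda)$, and
$e_a/\kappa_a\to1$ at fixed $z$. By (\ref{eq:z}),
$\Delta y\,\dd x=e_a\rho_a^2(z-z^{-1})^2\dd z/z$. The period in (\ref{eq:sqrt}) then
gives the limits of $\kappa_a\rho_a^2$ and of $\Delta y\,\dd x$.

Divide the last expression in the statement by $\dd z\,\dd z'/(zz')$. The quotient is
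holomorphic on $R_a\times R_b$. Near the two boundary circles of $R_a$ we have
$\rho_az^{\pm1}\to x-c_a$, and also $B-B^\circ=\wb_2^{(0)}\to0$ near
$\partial R_a\times\partial R_b$. So the quotient tends to zero uniformly on
$\partial R_a\times\partial R_b$. The maximum principle in each variable finishes
the proof.
\end{proof}

\subsection{The operator $\cH$}

Let $\Psi$ be a primitive of $y\,\dd x$ near each branch point. For a differential
without residues put $\cH\theta=\sum_\alpha\Res_\alpha\Psi\theta$.

\begin{lemma}\label{lem:dilaton}
For $n\geq1$ and $2h+n\geq2$ we have
$\cH\,\w^{(h)}_{n+1}(p_I,\cdot)=(2h-2+n)\,\w_n^{(h)}(p_I)$.
\end{lemma}

\begin{proof}
Apply $\cH$ to the last variable of (\ref{eq:TR}), with its contour outside that of
$p$. This turns a factor $B(p,\cdot)$ into $y(p)\dd x$. The two terms in which the
last variable sits in a factor $B$ therefore become $\cL\w_n^{(h)}$.

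If $(h,n)=(0,2)$ there are no other terms and no pole at $\alpha$, so the result is
$0$. Otherwise these two terms give $\w_n^{(h)}$, by (\ref{eq:inv}). The remaining
terms arise from the recursion for $\w_n^{(h)}$ by inserting the last variable in one
factor. By induction, $\cH$ removes it and multiplies that factor $\w_k^{(m)}$ by
$2m-2+k$. In every term of the recursion these numbers add up to $2h-3+n$.
\end{proof}

\subsection{Computing $\F^{(h)}$ for $h\geq2$}\label{sec:Fh}

\begin{theorem}\label{thm:Fh}
For $h\geq2$,
\begin{equation}
\F^{(h)}=\frac1{2-2h}\sum_\alpha\Res_{p\to\alpha}\Psi(p)\,\w_1^{(h)}(p).
\end{equation}
\end{theorem}

\begin{proof}
Call the right side $\tilde\F^{(h)}$. By (\ref{eq:vary}), $\delta\Psi(p)$ equals
$\cJ P(\cdot,p)$ plus a holomorphic function of $x$. Such a function contributes no
residue against $\w_1^{(h)}$, since $\w_1^{(h)}(p)+\w_1^{(h)}(\bar p)\equiv0$. Also
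$\sum_\alpha\Res_\alpha P(q,\cdot)\,\w_1^{(h)}=\w_1^{(h)}(q)$ by (\ref{eq:cauchy}).
Using (\ref{eq:var}) and Lemma \ref{lem:dilaton}, we find
\[
\delta\big(\cH\w_1^{(h)}\big)=\cJ\w_1^{(h)}-\cJ\cH\w_2^{(h)}
=(2-2h)\,\cJ\w_1^{(h)}=(2-2h)\,\delta\F^{(h)} .
\]
So $\tilde\F^{(h)}-\F^{(h)}$ does not depend on $\lambda$.

Let $\lambda\to\infty$. The number $\tilde\F^{(h)}$ is an iterated residue at
$z=\pm1$, built from $B$ and $\Delta y\,\dd x$. It is homogeneous of degree $2-2h$ in
the latter. By Lemma \ref{lem:limit} the wells decouple, and each contributes a
universal constant times $\ep_a^{2-2h}$. With (\ref{eq:FG}) and (\ref{eq:Flimit})
this gives
\begin{equation}\label{eq:const}
\tilde\F^{(h)}-\F^{(h)}=k_h\sum_a\ep_a^{2-2h},
\end{equation}
where $k_h$ depends only on $h$.

One example shows that $k_h=0$. Take a single well, with $v=x-t\ln x$ and $t>0$.
Then (\ref{eq:Z}) is the expansion of the Laguerre integral
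\[
(2\pi)^{-N}\hbar^{N(N+t/\hbar)}\,\frac{G(N+1)\,G(N+t/\hbar+1)}{G(t/\hbar+1)} .
\]
The function $(\Delta y)^2$ is rational, and is fixed by its behaviour at $0$ and
$\infty$. Together with (\ref{eq:barnes}) this gives
\[
\F^{(h)}=-b_h\big(\ep^{2-2h}+(\ep+t)^{2-2h}-t^{2-2h}\big),\qquad
(\Delta y)^2=1-\frac{2t+4\ep}x+\frac{t^2}{x^2}.
\]
Here $\tilde\F^{(h)}$ depends only on the function $(\Delta y)^2$. It is holomorphic
on the connected set $\ep t(\ep+t)\neq0$, so (\ref{eq:const}) holds on all of this
set. The substitution $(\ep,t)\mapsto(\ep+t,-t)$ preserves $\F^{(h)}$ and
$(\Delta y)^2$, but not $\ep^{2-2h}$. Hence $k_h=0$.
\end{proof}

\subsection{The terms $\F^{(0)}$ and $\F^{(1)}$}

Let $g_b=\ep_b\ln x+O(1/x)$ be a primitive of $w_b^{(0)}$, and put
$\Phi_a=v_a-\sum_bC_{ab}g_b$. Then $\Phi_a'=\Delta y$. Let $\mu_a$ be the value of
$\Phi_a$ at the branch point $z=1$ of $R_a$. It is the regularized integral of
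$y\,\dd x$ from infinity on the upper sheet to infinity on the lower sheet, through
that point.

\begin{theorem}\label{thm:F01}
We have
\begin{align}
2\F^{(0)}&=-\sum_a\cint{\gamma_a}v_a\,y(p)\,\dd x+\sum_a\ep_a\mu_a,\label{eq:F0}\\
\F^{(1)}&=\frac1{24}\ln\Big(\tau_B^{12}\prod_\alpha y'(\alpha)\Big)+\mathrm{const}.
\label{eq:F1}
\end{align}
The first formula holds up to the determination of the logarithms, that is, up to
$i\pi$ times a quadratic form in $\ep$ with integer coefficients. In the second,
$\tau_B$ is the Bergman tau function and $y'$ is the derivative in
$\sqrt{x-x(\alpha)}$. The constant is locally independent of the potentials and of
$\ep$.
\end{theorem}

The proof is in Appendix \ref{app:F01}.

\begin{remark}
Formula (\ref{eq:F0}) is the sum of the moduli times their dual periods, which
\cite{BP} quotes from \cite{Be}. For $j\geq1$, the factors multiplying $t_j^{(1)}$
and $t_j^{(2)}$ in the first sum are $\Res_{\infty_1}x^jy\,\dd x$ and
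$-\Res_{\infty_2}(-x)^jy\,\dd x$. The differences $\mu_a-\mu_b$ within one colour are
the $\mathcal B$-periods. We keep the logarithmic terms as integrals around the
cuts, which accounts for the poles of $y$ over $x=0$. Formula (\ref{eq:F1}) is
printed in \cite{BP} with the opposite sign. That sign belongs to $+\ln Z$, as
(\ref{eq:FG}) shows.
\end{remark}

\appendix

\section{Derivation of the loop equation}\label{app:loop}

Fix a well $a$ and put $f=v_a'-\sum_{b\neq a}C_{ab}w_b$, so that $\Delta Y=f-2w_a$.
Sums over $i$ and $i'$ run over this well. Integrate (\ref{eq:Z}) by parts along
$\sum_i(x-x_i)^{-1}\partial/\partial x_i$, and use
\[
\sum_i\frac1{(x-x_i)^2}+\sum_{i\neq i'}\frac2{(x-x_i)(x_i-x_{i'})}
=\Big(\sum_i\frac1{x-x_i}\Big)^2 .
\]
The result is $\av{w_a^2}=\av{\hbar\sum_if(x_i)/(x-x_i)}$. Hence
\begin{equation}\label{eq:SD}
\av{(\Delta Y)^2}=\av{f(x)^2-4\hbar\sum_i\frac{f(x)-f(x_i)}{x-x_i}}\equiv0 .
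\end{equation}
The planar part is the first equation in (\ref{eq:loop}). Since $Y(p)+Y(\bar p)$
does not contain $w_a$, equation (\ref{eq:SD}) is equivalent to
$\av{Y(p)Y(\bar p)}\equiv0$.

Now multiply the integrand by $\exp(\hbar^{-2}\sum_{j\in I}s_jW(p_j))$, where the
$s_j$ are commuting variables with $s_j^2=0$. This subtracts
$\sum_js_j\sigma_a(p_j)/(x-x(p_j))^2$ from $v_a'$. Omitting the factors $\dd x$, the
same computation gives $\langle\tilde Y(p)\tilde Y(\bar p)\rangle\equiv0$ in the new
average, where $\tilde Y=Y-\sum_js_jB^\circ(\cdot,p_j)$. With
$s_J=\prod_{j\in J}s_j$, the new mean and covariance are
\[
\langle\tilde Y(p)\rangle=y(p)-\!\!\sum_{(h,J)\neq(0,\emptyset)}\!\!
\hbar^{2h}s_J\,\w^{(h)}_{|J|+1}(p,p_J),\qquad
\langle\tilde Y(p)\tilde Y(\bar p)\rangle_c
=\sum_{h,J}\hbar^{2h+2}s_J\,\w^{(h)}_{|J|+2}(p,\bar p,p_J).
\]
Here we used $B^\circ(p,\bar p)=0$. The coefficient of $\hbar^{2h}s_I$ in
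$\langle\tilde Y(p)\tilde Y(\bar p)\rangle\equiv0$ is the second equation in
(\ref{eq:loop}).

\section{Objects on the curve}\label{app:curve}

The Bergman kernel $B(\cdot,q)$ is the unique differential with zero
$\mathcal A$-periods whose only pole is
$\dd\zeta\,\dd\zeta(q)/(\zeta-\zeta(q))^2$ at $q$, in a local coordinate $\zeta$. It
is symmetric \cite{Fay}. If one colour has no well, $\Sigma$ has a detached sphere,
and $B$ vanishes between the two components.

At a branch point take $\zeta=\sqrt{x-x_\alpha}$, where $x_\alpha=x(\alpha)$. Define
$S_B(\alpha)$ by
\[
B=\Big(\frac1{(\zeta-\zeta')^2}+\frac{S_B(\alpha)}6+O(\zeta,\zeta')\Big)
\dd\zeta\,\dd\zeta' .
\]
The form $-\frac1{12}\sum_\alpha S_B(\alpha)\,\dd x_\alpha$ on the space of branched
coverings is closed \cite{KK}. By definition it is $\dd\ln\tau_B$.

\section{Derivation of $\F^{(0)}$ and $\F^{(1)}$}\label{app:F01}

In both cases we compare the variations of the two sides and then let
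$\lambda\to\infty$.

\subsection{Genus zero}

Take $\delta=\lambda\partial_\lambda$, so that $\delta v_a=v_a$. The right side of
(\ref{eq:F0}) is $A=\cJ\w_1^{(0)}+\sum_a\ep_a\mu_a$.

The differential $\delta(\Delta y)\,\dd x=\delta((\Delta y)^2)\,\dd x/(2\Delta y)$ is
holomorphic and odd on $R_a$, with zero period. Its primitive vanishing at $z=1$ is
$\delta\Phi_a-\delta\mu_a$, because $\Delta y$ vanishes at the moving endpoint. This
primitive is odd, so $(\delta\Phi_a-\delta\mu_a)\Delta y\equiv0$. By (\ref{eq:sqrt}),
\[
\sum_a\ep_a\,\delta\mu_a=-\frac12\sum_a\cint{\gamma_a}
\Big(v_a-\sum_bC_{ab}\,\delta g_b\Big)\Big(v_a'-\sum_bC_{ab}w_b^{(0)}\Big)\dd x
=\cJ\w_1^{(0)}-\cJ\,\delta\w_1^{(0)} .
\]
For the last equality, note that $\delta g_b$ and $w_b^{(0)}$ are holomorphic outside
$\gamma_b$ and are $O(1/x)$. So $\oint_{\gamma_a}w_a^{(0)}\delta g_a\,\dd x=0$, and
for $b\neq a$ the integrals of $w_a^{(0)}\delta g_b\,\dd x$ over $\gamma_a$ and
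$\gamma_b$ cancel. The term $v_a'\,\delta g_a$ is integrated by parts. It follows that
$\delta A=2\cJ\w_1^{(0)}=2\,\delta\F^{(0)}$.

By Lemma \ref{lem:limit}, $v_a-v_a(c_a)\to\frac12\ep_a(z+z^{-1})^2$ on $|z|=1$.
Therefore
\[
\cJ\w_1^{(0)}=-\frac12\sum_a\cint{|z|=1}v_a\,\Delta y\,\dd x
=\sum_a\Big(\ep_av_a(c_a)+\frac{\ep_a^2}2\Big)+o(1).
\]
Next, $\Phi_a-\mu_a+2\ep_a\ln z$ is single-valued and odd on $R_a$. So $\mu_a$ is the
constant term in the Laurent series in $z$ of $\Phi_a+2\ep_a\ln z$. Evaluate the
contribution of $v_a$ on $|z|=1$. Evaluate the rest on $\gamma_a$, where
$g_b\to\ep_b\ln(x-c_b)$ and $\rho_az\to x-c_a$. This gives
\[
\mu_a=v_a(c_a)+\ep_a-\ep_a\ln\frac{\ep_a}{\kappa_a}
-\sum_{b\neq a}C_{ab}\ep_b\ln(c_a-c_b)+o(1).
\]
Thus $A-2\F_G^{(0)}\to0$, up to the determination of the logarithms. With
(\ref{eq:Flimit}) this proves (\ref{eq:F0}).

\subsection{Genus one}

The local computation is the standard one \cite{EKK,BP}. Near $\alpha$ write
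$y=\sum_jy_j\zeta^j$ and $B(q,\cdot)=\sum_j\beta_j(q)\zeta^j\dd\zeta$. Since
$B(p,\bar p)=-\big(\frac1{4\zeta^2}+\frac{S_B}6+O(\zeta^2)\big)\dd\zeta^2$, formula
(\ref{eq:TR}) gives
\[
\w_1^{(1)}=\sum_\alpha\Big(\frac{S_B\,\beta_0}{24y_1}+\frac{\beta_2}{48y_1}
-\frac{y_3\,\beta_0}{16y_1^2}\Big).
\]
Let $\delta$ be any variation of the potentials. At fixed $x$ we have
$\delta\zeta=-\delta x_\alpha/(2\zeta)$. The coefficients of $\dd\zeta$ and
$\zeta^2\dd\zeta$ in (\ref{eq:vary}) then read
\[
\cJ\beta_0=-y_1\,\delta x_\alpha,\qquad
\cJ\beta_2=2\,\delta y_1-3y_3\,\delta x_\alpha .
\]
Hence
\begin{equation}\label{eq:dF1}
\delta\F^{(1)}=\cJ\w_1^{(1)}
=\frac1{24}\sum_\alpha\big(\delta\ln y_1-S_B\,\delta x_\alpha\big).
\end{equation}
So $E=\F^{(1)}-\frac1{24}\ln(\tau_B^{12}\prod_\alpha y_1)$ is locally independent of
the potentials. We may therefore compute $\partial E/\partial\ep_b$ in the limit
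$\lambda\to\infty$.

On $R_a$ replace $x$ by $\xi=\sqrt{\kappa_a}(x-c_a)$, keeping $y\,\dd x$ fixed. This
does not change $\partial_{\ep_b}\ln y_1-S_B\,\partial_{\ep_b}x_\alpha$. By Lemma
\ref{lem:limit}, the local data converge, together with their $\ep$-derivatives, to
those of the rational curve $(\Delta y)^2=\xi^2-4\ep_a$. For that curve
\[
\xi_\alpha=\pm2\sqrt{\ep_a},\qquad S_B=\mp\frac3{4\sqrt{\ep_a}},\qquad
y_1\propto\ep_a^{1/4}.
\]
Thus $\partial_{\ep_b}\ln(\tau_B^{12}\prod_\alpha y_1)\to\frac3{2\ep_b}+\frac1{2\ep_b}
=\frac2{\ep_b}$. On the other hand $\partial_{\ep_b}\F^{(1)}\to\frac1{12\ep_b}$, by
(\ref{eq:FG}) and (\ref{eq:Flimit}). So $\partial E/\partial\ep_b=0$, which proves
(\ref{eq:F1}).

\end{document}
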